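\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\title{Edge-spectral supersaturation beyond color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a graph of order $f$ with $\chi(F)=r+1\ge4$, and let $G$ be an $m$-edge graph whose spectral radius satisfies $\lambda^2(G)\ge(1-\frac1r)2m+q$. For color-critical $F$ and $q\le\delta\sqrt m$, Chen and Li proved a lower bound on the number of copies of $F$ in $G$ that is linear in $q$. They left the case of a general $F$ open.

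We remove the hypothesis of color-criticality. For every $F$ with $\chi(F)\ge4$ and $1\ll q\le\sqrt m/(2r)$, the best lower bound is either zero or of order
\[
 \min\bigl\{q^km^{f/2-k},\ q^sm^{(f-s-1)/2}\bigr\},
\]
where $k$ and $s$ are the sizes of the smallest matching and the smallest star that create $F$ when placed inside a part of a Tur\'an graph. We find the best constant when $s\le 2k-2$.

These bounds come from a transference theorem, valid for all $q=o(m)$, that reduces the spectral problem to the classical supersaturation problem. The equivalent number of extra edges depends on $q$ and on the fractional part of $\sqrt{2mr/(r-1)}$, so the results are sharp for each large $m$ and not only along a subsequence. For color-critical $F$ and most $m$, it follows that $\Omega(m^{(f-1)/2})$ copies are forced already at $q=0$.
\end{abstract}

\section{Introduction}

Let $T_{n,r}$ be the $r$-partite Tur\'an graph on $n$ vertices, and let $N_F(G)$ be the number of copies of $F$ in $G$. For $\chi(F)=r+1$, the classical supersaturation problem concerns the function
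\[
 h_F(n,x):=\min\{N_F(G): |G|=n,\ e(G)\ge e(T_{n,r})+x\}.
\]
Lov\'asz and Simonovits \cite{LS} determined it for cliques when $x=o(n^2)$. Mubayi treated all \emph{color-critical} graphs, that is, those with $\chi(F-e)<\chi(F)$ for some edge $e$.

\begin{theorem}[Mubayi \cite{Mub}]\label{thm:Mub}
Let $F$ be color-critical of order $f$ with $\chi(F)=r+1\ge3$, and let $c(n,F)$ be the least number of copies of $F$ created by adding an edge to $T_{n,r}$. There are $\alpha_F,\delta>0$ such that $c(n,F)=\alpha_Fn^{f-2}+O(n^{f-3})$, and $h_F(n,x)\ge x\,c(n,F)$ for large $n$ and $1\le x\le\delta n$.
\end{theorem}

Pikhurko and Yilma \cite{PY} found the asymptotics of $h_F(n,x)$ for these graphs whenever $x=o(n^2)$. Outside this class, results are known for special families, such as the bowtie \cite{KMP} and the color-$k$-critical graphs \cite{MY}.

\subsection{Spectral supersaturation}

Write $\pi:=1-\frac1r$, and let $\lambda(G)$ be the adjacency spectral radius of $G$. Nikiforov \cite{Nik02} proved that $\lambda^2(G)\le2\pi m$ for every $K_{r+1}$-free graph with $m$ edges. Li, Liu and Zhang \cite{LLZcc} extended this, for large $m$, to color-critical forbidden graphs with $r\ge3$. For such $F$, Fang, Lin and Zhai \cite{FLZ} showed that $\lambda^2(G)>2\pi m$ forces $\Omega(m^{(f-2)/2})$ copies, with the best constant. They conjectured that $\lambda(G)\ge\sqrt{2\pi m}+C$ forces $\Omega(m^{(f-1)/2})$ copies for each fixed $C>0$. Chen and Li confirmed this by the following theorem.

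\begin{theorem}[Chen--Li \cite{CL}]\label{thm:CL}
Let $F$ be color-critical of order $f$ with $\chi(F)=r+1\ge4$. For every $\eta>0$ there is $\delta>0$ such that, for large $m$ and $0<q\le\delta\sqrt m$, every $m$-edge graph $G$ with $\lambda^2(G)\ge2\pi m+q$ satisfies
\[
 N_F(G)\ge(1-\eta)\frac{\alpha_F}{4}\Big(\frac{2r}{r-1}\Big)^{f/2}q\,m^{(f-2)/2}.
\]
The constant cannot be increased.
\end{theorem}

Related work deals with three-chromatic graphs \cite{CLT,FLZ3,LLS} and with host graphs of given order \cite{FLLM,CL2}. Theorem~\ref{thm:CL} leaves two questions. The first, raised in \cite[Section~4]{CL}, is what happens when $F$ is not color-critical. The second is what the minimum is for a given $m$, since the examples showing sharpness exist only for special values of $m$. We address both.

\subsection{Main results}

From now on, $F$ is an arbitrary fixed graph of order $f$ with $\chi(F)=r+1\ge4$. Asymptotic notation refers to any sequence of pairs $(m,q)$ with $m\to\infty$.

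A \emph{coloring} is any map $\kappa:V(F)\to[r]$. Its monochromatic edges form a nonempty graph $M_\kappa$, which we take without isolated vertices. We use three parameters, with $\min\varnothing=\infty$.
\begin{itemize}[itemsep=1pt]
\item $k=k(F)$ is the least $e(M_\kappa)$ such that $M_\kappa$ is a matching inside one color class.
\item $s=s(F)$ is the least $e(M_\kappa)$ such that $M_\kappa$ is a star.
\item $\ell=\ell(F)$ is the least size of an independent set $I$ with $\chi(F-I)=r$.
\end{itemize}
The first two describe the smallest matching and star in the decomposition family of Simonovits \cite{Sim}. Note that $\ell\le k$, that $s<\infty$ exactly when $\ell=1$, and that $F$ is color-critical exactly when $k=s=1$.

For a probability vector $\bm a=(a_1,\dots,a_r)$, put
\[
 P_j(\bm a):=\frac{2^jr^{2j-f}}{|\Aut(F)|}\sum_\kappa\prod_{i=1}^ra_i^{\,j_i(\kappa)}.
\]
Here $\kappa$ runs over the colorings for which $M_\kappa$ is a matching with $j$ edges, and $j_i(\kappa)$ of these edges have color $i$. If $k<\infty$, let
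\[
 \beta_F:=\min\{P_k(\bm a): P_j(\bm a)=0\text{ for all }j<k\}.
\]
The feasible set is compact and contains $(1,0,\dots,0)$. Every monomial $a_i^k$ occurs in $P_k$, so $\beta_F>0$. If $k=1$, then $P_1\equiv\alpha_F$ and hence $\beta_F=\alpha_F$.

\begin{theorem}\label{thm:main}
Let $q\to\infty$ with $q=o(m)$, and let $G$ be an $m$-edge graph with $\lambda^2(G)\ge2\pi m+q$. If $k$ and $s$ are finite, then
\[
 N_F(G)=\Omega\Bigl(\min\bigl\{q^km^{f/2-k},\ q^sm^{(f-s-1)/2}\bigr\}\Bigr).
\]
If moreover $s\le2k-2$, then
\[
 N_F(G)\ge(1-o(1))\,\frac{\beta_F}{4^k}\Big(\frac{2r}{r-1}\Big)^{f/2}q^km^{f/2-k}.
\]
In the range $q\le\sqrt m/(2r)$, the order of the first bound and the constant in the second are best possible, and $G$ can be $F$-free if $k$ or $s$ is infinite.
\end{theorem}

For example, $j\ge2$ copies of $K_{r+1}$ sharing one vertex have $k=s=j$, so the sharp bound applies to them. Both terms of the minimum can matter for the same graph. Take two $5$-cycles sharing a vertex, replace each of its four neighbors by two nonadjacent twins, and join the result completely to $T_{4(r-2),r-2}$. This graph has $k=2$ and $s=4$. The bound grows like $q^4$ up to $q=m^{1/4}$, and like $q^2$ afterwards.

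We next turn to the minimum for a given $m$,
\[
 S_F(m,q):=\min\{N_F(G): e(G)=m,\ \lambda^2(G)\ge2\pi m+q\}.
\]
Set
\[
 \nu:=\sqrt{2m/\pi},\qquad L:=\pi\nu=\sqrt{2\pi m},\qquad t:=q/(2\pi),
\]
and let $n$ be any multiple of $r$ with $n=(1+o(1))\nu$. Let $\varphi$ be the $1$-periodic function with
\[
 \varphi(\theta)=(1-\theta)\min\{\theta,\,1-\tfrac2r\}\qquad(0\le\theta\le1).
\]
Put $\Gamma(x):=L\varphi(\nu-x/L)$ and $g(x):=x-\Gamma(x)$. The slopes of $\varphi$ lie in $[\frac2r-1,1]$, so $g$ is continuous and increasing, with slopes in $[\frac2r,2]$.

\begin{definition}[Effective surplus]
The \emph{effective surplus} $\tau=\tau(m,q)$ is the solution of $g(\tau)=t$. We call $q$ \emph{admissible} if $q=o(m)$, $\tau>0$ and $|q|=O(\tau)$.
\end{definition}

We always have $t\le\tau\le t+L/4$. So every positive $q=o(m)$ is admissible, and for most $m$ so are some $q\le0$. Since $g(\tau)-g(0)=t+L\varphi(\nu)$, we have
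\begin{equation}\label{eq:tau-order}
 \tau=\Theta\bigl(q+\sqrt m\,\dist(\nu,\mathbb Z)\bigr)\qquad\text{for }q\ge0.
\end{equation}
Our central result says that the spectral condition is worth $\tau$ extra edges.

\begin{theorem}[Transference]\label{thm:transfer}
There is $c=c(F)>0$ such that, for admissible $q$ and large $m$,
\[
 c\,h_F(n,c\tau)\le S_F(m,q)\le c^{-1}h_F(n,c^{-1}\tau).
\]
Suppose in addition that one of the following holds:
\[
 \textup{(a)}\ \tau=o(n);\qquad \textup{(b)}\ k>\ell=1;\qquad \textup{(c)}\ k>\ell\text{ and }\tau/n\to\infty.
\]
Then, for every fixed $\eta\in(0,1)$ and large $m$,
\[
 (1-\eta)\,h_F\bigl(n,(1-\eta)\tau\bigr)\le S_F(m,q)\le(1+\eta)\,h_F\bigl(n,(1+\eta)\tau\bigr).
\]
In the two upper bounds we assume that $\tau\to\infty$.
\end{theorem}

Together with Theorem~\ref{thm:Mub} and $\tau\ge t$, the lower bounds recover Theorem~\ref{thm:CL}. For a general $F$, we evaluate the minimum as follows.

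\begin{theorem}\label{thm:explicit}
Let $q$ be admissible with $\tau\to\infty$ and $\tau\le n/(3r)$.
\begin{enumerate}
\item If $k$ or $s$ is infinite, then $S_F(m,q)=0$ for large $m$.
\item If both are finite, then $S_F(m,q)=\Theta(\min\{\tau^kn^{f-2k},\tau^sn^{f-s-1}\})$.
\item If both are finite and $s\le2k-2$, then $S_F(m,q)=(\beta_F+o(1))\tau^kn^{f-2k}$.
\end{enumerate}
The lower bounds hold without the assumption $\tau\le n/(3r)$.
\end{theorem}

Among the graphs with $\ell=1$, case (b) omits only the color-critical ones. For them, vertices of large degree can change the answer. Following Pikhurko and Yilma \cite{PY}, for $\bm\xi\in[0,1]^r$ we let
\[
 D_F(\bm\xi):=\frac{r^{1-f}}{|\Aut(F)|}\sum_{v\in V(F)}\sum_\kappa\ \prod_{v'\in N(v)}\xi_{\kappa(v')},
\]
where $\kappa$ runs over the proper $r$-colorings of $F-v$. A new vertex joined to a $\xi_i$-fraction of the $i$th part of $T_{n,r}$, for each $i$, lies in $(D_F(\bm\xi)+o(1))n^{f-1}$ copies of $F$. Define
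\begin{align*}
 \gamma_F(u)&:=\min\Bigl\{D_F(\bm\xi):\sum\nolimits_i\xi_i=(r-1)(1+u)\Bigr\}\qquad\bigl(0\le u\le\tfrac1{r-1}\bigr),\\
 \Phi_F(m,q)&:=\inf\Bigl\{\sum\nolimits_j\gamma_F(u_j):\ \sum\nolimits_j(u_j+u_j^2)-\varphi\Bigl(\nu-\sum\nolimits_ju_j\Bigr)\ge\frac tL\Bigr\},
\end{align*}
where the infimum is over all finite sequences $(u_j)$ in $[0,\frac1{r-1}]$.

\begin{theorem}\label{thm:critical}
If $F$ is color-critical and $q$ is admissible with $\tau\to\infty$, then
\[
 S_F(m,q)=(1+o(1))\,\Phi_F(m,q)\,n^{f-1}=\Theta(\tau n^{f-2}).
\]
\end{theorem}

\begin{remark}
The numbers $\nu=\sqrt{2m/\pi}$ are equidistributed modulo $1$, so the integers $m$ with $\dist(\nu,\mathbb Z)\ge\delta$ have density $1-2\delta$. For these $m$ and color-critical $F$, Theorem~\ref{thm:critical} and \eqref{eq:tau-order} give $S_F(m,0)=\Theta_\delta(m^{(f-1)/2})$. Thus, for most $m$, the conclusion of the Fang--Lin--Zhai conjecture needs no gap at all.
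\end{remark}

\begin{remark}\label{rem:clique}
The sharp form of Theorem~\ref{thm:transfer} can fail outside (a)--(c). For $F=K_{r+1}$ we have $\gamma_F(u)=(r-1)r^{-r}u$. If $\tau/n\to\infty$, it is asymptotically best to take every $u_j=\frac1{r-1}$, which gives $S_F(m,q)\sim\pi\tau(n/r)^{r-1}$. On the other hand, $h_F(n,\tau)\sim\tau(n/r)^{r-1}$ by \cite{LS}.
\end{remark}

Let us deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:explicit}. The lower bounds follow from $\tau\ge q/(2\pi)$ and $n\sim\sqrt{2m/\pi}$. For sharpness we use the identity
\begin{equation}\label{eq:square}
 \tfrac\pi2(\nu^2-N^2)=L(\nu-N)-\tfrac\pi2(\nu-N)^2\qquad(N\in\mathbb R).
\end{equation}
If $m=e(T_{n,r})+x$ with $0<x=o(n^2)$, then \eqref{eq:square} with $N=n$ gives $\Gamma(x)=O(x^2/n^2)=o(x)$. Hence
\begin{equation}\label{eq:good-m}
 \tau=(1+o(1))t\qquad\text{if }m=e(T_{n,r})+\lceil t\rceil,\quad t\to\infty,\quad t=o(n^2).
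\end{equation}
For such $m$, the condition $q\le\sqrt m/(2r)$ implies $\tau\le n/(3r)$, and Theorem~\ref{thm:explicit} gives the remaining assertions.

\paragraph{Proof overview.}
We measure a graph by its surplus $\lambda^2/(2\pi)-e$. Near a Tur\'an graph, an edge inside a part contributes about $1$ to the surplus, and a missing cross-edge about $-1$. If these changes add $x$ edges in total, then the underlying $r$-partite graph has $m-x$ edges. This is usually not the size of a Tur\'an graph, and we show that the resulting loss is at least about $\Gamma(x)$. Hence $x$ is at least about $\tau$. The argument is disturbed only by vertices with many neighbors in every part. In cases (a)--(c), we show that these create too many copies of $F$ to be of use. Conversely, a pattern of added and missing edges can be moved onto an $r$-partite graph that loses only about $\Gamma(x)$.

\paragraph{New ingredients.}
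The deletion of edges of small Perron weight is due to Nikiforov \cite{Nik21}, and the deletion of deficient vertices to Fang, Lin and Zhai \cite{FLZ}. Chen and Li \cite{CL} carried a spectral gap through these deletions and converted it into edges inside the parts. Counting with respect to a maximum cut follows \cite{Mub,PY}. We add three things: a subadditive potential that records the number of deleted edges modulo $L$; a weighted count of copies that needs no critical edge and survives changes of the part sizes; and a construction for every $m$.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the spectral and counting tools. We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:transfer}, and Theorems~\ref{thm:explicit} and~\ref{thm:critical} in Section~\ref{sec:constants}. Section~\ref{sec:concluding} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

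Constants implicit in $O(\cdot)$ do not depend on the small parameter $\eps$ unless we write $O_\eps$. Terms $o(\cdot)$ are taken with $\eps$ fixed.

\subsection{The spectral surplus and stability}

\begin{theorem}[Fang--Lin--Zhai \cite{FLZ}; see \cite{LLZ} for $F$-free graphs]\label{thm:stab}
For every $\eps>0$ there are $\delta>0$ and $m_0$ with the following property. If $G$ has $m\ge m_0$ edges, $N_F(G)\le\delta m^{f/2}$ and $\lambda^2(G)\ge2(\pi-\delta)m$, then $G$ differs in at most $\eps m$ edges from an $r$-partite Tur\'an graph on a subset of $V(G)$.
\end{theorem}

For a graph $H$ and $\bm y\in\mathbb R^{V(H)}$, define
\[
 \sigma(H):=\frac{\lambda^2(H)}{2\pi}-e(H),\qquad
 Q_H(\bm y):=\sum_{uv\in E(H)}(2y_uy_v-1)-\frac\pi2\|\bm y\|^4 .
\]
Our spectral hypothesis reads $\sigma(G)\ge t$. The Rayleigh principle gives $\sigma(H)=\max_{\bm y}Q_H(\bm y)$. The maximum is attained by a nonnegative Perron vector with $\|\bm y\|^2=\lambda(H)/\pi$, and we call such a vector \emph{optimal}. Part (i) of the next lemma is a form of an estimate from \cite{LLZ}, and its proof is as in \cite{FLZ}.

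\begin{lemma}\label{lem:vector}
Let $\bm y$ be optimal for $H$, and write $\lambda=\lambda(H)$ and $e=e(H)>0$.
\begin{enumerate}
\item If $\lambda^2\ge1.3e$, then $y_v\le20$ for all $v$.
\item If $W\subseteq V(H)$ meets $b$ edges and $Y=\sum_{v\in W}y_v^2$, then the restriction of $\bm y$ satisfies
$Q_{H-W}(\bm y)\ge\sigma(H)+b-\lambda Y-Y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y^*=\max_vy_v$ and $B=\{v:y_v>y^*/10\}$. Applying the eigenvalue equation twice gives
\[
 \lambda^2y^*\le\sum_vd_H(v)y_v=\sum_{uv\in E(H)}(y_u+y_v)\le\bigl(1.1e+\tfrac12|B|^2\bigr)y^*.
\]
So $|B|\ge\sqrt{0.4e}$. Since $|B|(y^*/10)^2\le\lambda/\pi\le1.5\sqrt{2e}$, we get $y^*\le20$.

(ii) The sum of $2y_uy_v$ over the edges meeting $W$ is at most $2\lambda Y$. Removing $W$ lowers $\frac\pi2\|\bm y\|^4$ by $\lambda Y-\frac\pi2Y^2$. These two facts give the bound.
\end{proof}

We also need the cost of unequal parts. A similar expansion appears in \cite{CL2}.

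\begin{lemma}\label{lem:multipartite}
Let $K$ be a complete $r$-partite graph of order $N\to\infty$ with parts of sizes $N/r+\delta_i$, where $\delta_i=o(N)$. Put $z:=\frac12\sum_i\delta_i^2=\frac\pi2N^2-e(K)$. Then $\sigma(K)=-(1-\frac2r+o(1))z$, and all entries of the optimal vector are $1+o(1)$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda(K)\sim\pi N$ and $\Lambda=\lambda+N/r\sim N$. On the $i$th part, the Perron vector is proportional to $1/(\Lambda+\delta_i)$. This gives the last assertion. The eigenvalue equation is
\[
 r-1=\sum_i\frac{\lambda}{\Lambda+\delta_i}=\frac{r\lambda}{\Lambda}+(1+o(1))\frac{2z\lambda}{\Lambda^3},
\]
where we used $\sum_i\delta_i=0$. Hence $\lambda=\pi N-(2\pi+o(1))z/N$, and so $\sigma(K)=(1-2\pi+o(1))z$.
\end{proof}

Let $\psi$ be the $1$-periodic function equal to $\theta(1-\theta)$ on $[0,1]$. It is subadditive. Indeed, for $a,b\in[0,1]$ with $a+b\le1$ we have $\psi(a)+\psi(b)-\psi(a+b)=2ab$, and the case $a+b>1$ follows because $\psi$ is even. Moreover,
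\begin{equation}\label{eq:phi}
 \varphi(\theta)=\min_{z\ge0}\bigl\{\psi(\theta+z)+(1-\tfrac2r)z\bigr\}.
\end{equation}
To see this, note that by concavity the minimum occurs at $z=0$ or at the first $z$ with $\theta+z\in\mathbb Z$.

\subsection{A weighted count of copies}

A \emph{partitioned graph} is a graph $J$ with a vertex partition $V_1,\dots,V_r$ such that $|V_i|=(1+o(1))n/r$. It is a \emph{model} if all parts have size exactly $n/r$. Edges inside parts are \emph{class-edges}, and nonadjacent pairs from different parts are \emph{missing pairs}. We denote their numbers by $p(J)$ and $\mu(J)$.

For a coloring $\kappa$, let $\emb_\kappa(J)$ count the embeddings of $F[V(M_\kappa)]$ into $J$ that send each vertex $v$ into $V_{\kappa(v)}$. Define
\begin{align*}
 Z(J)&:=\frac1{|\Aut(F)|}\sum_\kappa\emb_\kappa(J)\,(n/r)^{f-|V(M_\kappa)|},\\
 \zeta(x)&:=\min\{Z(J):J\text{ is a model with }p(J)-\mu(J)\ge x\}.
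\end{align*}
Deleting edges or vertices cannot increase $Z$. Adding a vertex that lies on no class-edge leaves $Z$ unchanged.

\begin{lemma}\label{lem:Z}
Let $J$ be a partitioned graph.
\begin{enumerate}
\item We have $N_F(J)\le(1+o(1))Z(J)$, and $N_F(J)\le Z(J)$ if $J$ is a model. If every vertex lies in at most $2\eps n$ missing pairs, then $N_F(J)\ge(1-O(\eps))Z(J)$.
\item For any prescribed part sizes $(1+o(1))n/r$, there is a partitioned graph $J'$ with these sizes such that $Z(J')\le Z(J)$, $\mu(J')\le\mu(J)$ and $(1-o(1))p(J)\le p(J')\le p(J)$.
\item If $J$ is a model and one part spans at least $x>0$ edges, then there is a model $J'$ with $p(J')=\lceil x\rceil$, $\mu(J')=0$ and $Z(J')\le Z(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Classify the embeddings of $F$ by the coloring $\kappa$ that they induce. Embed $F[V(M_\kappa)]$ first, and then the other vertices one at a time. Such a vertex $v$ has at most $|V_{\kappa(v)}|$ possible images. All its neighbors have other colors, so under the last hypothesis it has at least $|V_{\kappa(v)}|-f-2f\eps n$ possible images.

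(ii) From each part that is too large, delete the vertices lying on the fewest class-edges. This loses $o(p(J))$ class-edges. Then fill each part that is too small with new vertices joined to everything outside that part.

(iii) Keep $\lceil x\rceil$ edges in that part, delete all other class-edges, and add all missing pairs. A coloring contributes to $Z(J')$ only if $M_\kappa$ lies in the corresponding color class. In that case $F[V(M_\kappa)]=M_\kappa$, so $\emb_\kappa(J')\le\emb_\kappa(J)$.
\end{proof}

\begin{lemma}\label{lem:zeta}
Let $0<x=o(n^2)$.
\begin{enumerate}
\item We have $h_F(n,x)\le\zeta(x)$. The value $\zeta(x)$ is attained by a model with $p-\mu=\lceil x\rceil$ and $p\le r\lceil x\rceil$.
\item We have $\zeta(x)=O\bigl((\lceil x\rceil/n^2)^\ell n^f\bigr)$. If $k>\ell$, then $O$ may be replaced by $o$.
\item Let $x\le0.4n/r$. If $k$ or $s$ is infinite, then $\zeta(x)=0$. Otherwise,
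$\zeta(x)=O(\min\{\lceil x\rceil^kn^{f-2k},\lceil x\rceil^sn^{f-s-1}\})$.
\item If $k,s<\infty$ and $x\to\infty$, then $\zeta(x)=\Omega(\min\{x^kn^{f-2k},x^sn^{f-s-1}\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A model has $e(T_{n,r})+p-\mu$ edges, so the inequality follows from Lemma~\ref{lem:Z}(i). In a minimizing model, delete class-edges until $p-\mu=\lceil x\rceil$. If still $p>r\lceil x\rceil$, apply Lemma~\ref{lem:Z}(iii).

(ii) Split $V_1$ into two nearly equal halves, and add to $T_{n,r}$ a uniformly random set of $\lceil x\rceil$ edges between them. A coloring contributes to $Z$ only if $M_\kappa$ is bipartite and has color $1$. Its expected contribution is then $O((\lceil x\rceil/n^2)^{e(M_\kappa)}n^f)$. Let $I$ consist of a smaller side of each component of $M_\kappa$. Then $I$ is independent in $F$, and $\kappa$ is proper on $F-I$. Hence $\ell\le|I|\le e(M_\kappa)$. The last inequality is strict unless $M_\kappa$ is a matching. So $e(M_\kappa)\ge\ell+1$ if $k>\ell$.

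(iii) Add to $T_{n,r}$ a matching with $\lceil x\rceil$ edges inside $V_1$. Only colorings for which $M_\kappa$ is a matching of color $1$ contribute. One with $j\ge k$ edges contributes $O(\lceil x\rceil^jn^{f-2j})$, and there are none if $k=\infty$. Adding a star instead gives terms $O(\lceil x\rceil^jn^{f-j-1})$ with $j\ge s$.

(iv) In a minimizing model, some part spans $p'\ge x/r$ edges. If one vertex lies on at least $p'/(4k)$ of them, then the part contains $\Omega(x^s)$ stars with $s$ edges. Otherwise each edge meets at most $p'/(2k)$ of them, and a greedy choice gives $\Omega(x^k)$ matchings with $k$ edges. Now use a coloring from the definition of $s$ or $k$, with its colors suitably permuted.
\end{proof}

\section{Proof of the transference theorem}\label{sec:transfer}

Throughout this section, $q$ is admissible. In Sections~\ref{sec:reg} and~\ref{sec:conv}, $G$ is an $m$-edge graph with $\sigma(G)\ge t$ and $N_F(G)=o(n^f)$.

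\subsection{Regularization}\label{sec:reg}

\begin{claim}\label{clm:reg}
There is a subgraph $H\subseteq G$, with optimal vector $\bm y$, such that the following hold for $d:=m-e(H)$ and $\Delta:=\sigma(H)-\sigma(G)$.
\begin{enumerate}
\item $|H|=(1+o(1))\nu$, $d=o(m)$, and $H$ can be made $r$-partite by deleting $o(m)$ edges.
\item Uniformly in $v$, we have $d_H(v)\ge(1-o(1))L$ and $y_v=d_H(v)/L+o(1)$.
\item $\Delta\ge0$, $L\psi(d/L)\le(1+o(1))\Delta$ and $d^2/m\le o(1)\Delta$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $\rho\in(0,\frac12)$. The function
\[
 \Psi(j):=\max\{(1-\rho)L\psi(j/L),\ \rho j/2\}\qquad(j\ge0)
\]
is subadditive, and $\Psi(0)=0$. Consider the subgraphs $H$ with $e(H)\ge m/2$ and $\sigma(H)-\sigma(G)\ge\Psi(m-e(H))$. The graph $G$ is one of them. Choose one with the fewest edges and no isolated vertices.

By Theorem~\ref{thm:stab}, $H$ differs in $o(m)$ edges from a Tur\'an graph $T$ on a set $U\subseteq V(H)$. So the difference of their adjacency matrices has norm $o(\nu)$, which gives $\sigma(H)=o(m)$. Thus $\rho d/2\le\Delta=o(m)$. It follows that $d=o(m)$, $d^2/m\le o(1)\Delta$, $|U|\sim\nu$ and $\lambda(H)\sim L$. Also,
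\[
 \bm y^TA(T)\bm y\ge(1-o(1))\lambda(T)\|\bm y\|^2\qquad\text{and}\qquad\|\bm y\|^2\sim\nu.
\]
The graph $T$ has exactly one positive eigenvalue, and its Perron vector is asymptotically constant on $U$. Hence $\|\bm y-\bm 1_U\|^2=o(\nu)$.

By minimality, subadditivity and $d=o(m)$, deleting $j$ further edges, where $1\le j\le L$, raises $\sigma$ by less than $\Psi(j)$. Deleting an edge $uv$ raises $\sigma$ by at least $1-2y_uy_v$, while $\Psi(1)\le1-\rho$. So $2y_uy_v>\rho$ for every edge, and Lemma~\ref{lem:vector}(i) gives $y_v>\rho/40$ for every vertex. Therefore $|V(H)\setminus U|=o(\nu)$ and $\|\bm y-\bm 1\|^2=o(\nu)$. By the eigenvalue equation and the Cauchy--Schwarz inequality, $\lambda(H)y_v=d_H(v)+o(\nu)$. That is, $y_v=d_H(v)/L+o(1)$.

Suppose that $\xi:=d_H(v)/L\le1-\rho$ for some $v$. We have just seen that $\xi\ge\rho/50$. By Lemma~\ref{lem:vector}(ii),
\[
 \sigma(H-v)-\sigma(H)\ge L\xi(1-\xi)-o(L)\ge(1-\rho)L\xi(1-\xi)=\Psi(d_H(v)),
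\]
a contradiction. So $H$ has minimum degree above $(1-\rho)L$. By its choice, $(1-\rho)L\psi(d/L)\le\Delta$. The claim follows on letting $\rho\to0$ sufficiently slowly.
\end{proof}

\subsection{Conversion of the surplus into class-edges}\label{sec:conv}

Fix a small $\eps>0$ and take a maximum $r$-cut of $H$. It has $o(m)$ class-edges. Since $e(H)=\frac\pi2|H|^2+o(m)$, its parts have sizes $(1+o(1))n/r$, and it has $o(m)$ missing pairs.

Let $W$ be the set of vertices with more than $\eps n$ neighbors in their own part. Then $w:=|W|=o(n)$. Let $J:=H-W$, with the inherited parts $V_1,\dots,V_r$, and write $p=p(J)$ and $\mu=\mu(J)$. By Claim~\ref{clm:reg}(ii), each $v\in V(J)$ lies in at most $2\eps n$ missing pairs and has $y_v=1+O(\eps)$. In particular,
\begin{equation}\label{eq:NZ}
 N_F(G)\ge N_F(J)\ge(1-O(\eps))Z(J).
\end{equation}

For $v\in W$, put $\xi_i^v:=|N_H(v)\cap V_i|/|V_i|$. By maximality of the cut, $v$ has at least $\eps n-w$ neighbors in every $V_i$, so $\xi_i^v\ge\eps$. Let
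\[
 u_v:=\max\Bigl\{0,\ \tfrac1{r-1}\sum\nolimits_i\xi_i^v-1\Bigr\}\in\bigl[0,\tfrac1{r-1}\bigr].
\]
By Claim~\ref{clm:reg}(ii), each of $y_v$, $d_H(v)/L$ and $\frac1{r-1}\sum_i\xi^v_i$ equals $1+u_v+o(1)$.

\begin{claim}\label{clm:conv}
With $X:=p-\mu+L\sum_{v\in W}u_v$, we have
\[
 t\le g(X)+L\sum_{v\in W}u_v^2+O(\eps)(p+\mu)+o(\tau+wn).
\]
\end{claim}

\begin{proof}
Let $K$ be the complete $r$-partite graph with parts $V_1,\dots,V_r$. Put
\[
 N=|K|,\qquad z=\tfrac\pi2N^2-e(K),\qquad R=\tau+p+\mu+wn=o(m).
\]
Since $y_v=1+O(\eps)$ on $J$, we have $Q_J(\bm y)\le\sigma(K)+p-\mu+O(\eps)(p+\mu)$. The number of edges of $H$ meeting $W$ is $b=L\sum_W(1+u_v)+o(wn)$. In Lemma~\ref{lem:vector}(ii) we have $\lambda Y+Y^2=L\sum_W(1+u_v)^2+o(wn)$. As $\sigma(H)\ge t+\Delta$, that lemma yields
\begin{equation}\label{eq:first}
 t+\Delta-\sigma(K)\le X+L\sum_{v\in W}u_v^2+O(\eps)(p+\mu)+o(wn).
\end{equation}
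It remains to prove that $\Gamma(X)\le\Delta-\sigma(K)+o(R)$.

By \eqref{eq:first}, Lemma~\ref{lem:multipartite} and $|t|=O(\tau)$, both $\Delta$ and $z$ are $O(R)$. Counting the edges of $G$ gives
\[
 \tfrac\pi2(\nu^2-N^2)=p-\mu+b+d-z.
\]
So $(\nu-N)^2=O((R^2+d^2)/m)=o(R)$ by Claim~\ref{clm:reg}(iii). Now \eqref{eq:square} gives
\[
 \nu-\frac XL=N+w+\frac{d-z+o(R)}L .
\]
The number $N+w$ is an integer, and $\varphi$ is periodic and $1$-Lipschitz. Hence \eqref{eq:phi} implies
\[
 \Gamma(X)\le L\psi(d/L)+(1-\tfrac2r)z+o(R)\le\Delta-\sigma(K)+o(R),
\]
where the last step uses Claim~\ref{clm:reg}(iii) and Lemma~\ref{lem:multipartite}.
\end{proof}

Since $t=g(\tau)$ and $g$ has slope at least $2/r$, Claim~\ref{clm:conv} implies
\begin{equation}\label{eq:conv}
 (1-o(1))\tau\le p-\mu+O(\eps)(p+\mu)+O(wn).
\end{equation}
The next claim controls the last term.

\begin{claim}\label{clm:W}
If $\ell=1$ or $w\ge w_0:=6\ell\eps^{-f}$, then $N_F(G)=\Omega_\eps(w^\ell n^{f-\ell})$.
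\end{claim}

\begin{proof}
Fix an independent set $I$ of size $\ell$ and a proper $r$-coloring $\kappa$ of $F-I$. Map each vertex $v$ of $F-I$ independently to a uniformly random vertex of $V_{\kappa(v)}$. As $\mu=o(n^2)$, this is an embedding with probability $1-o(1)$. If it is, let $A$ be the number of vertices of $W$ adjacent to the whole image. Otherwise let $A=0$.

We have $\mathbb EA\ge(\eps^f-o(1))w$ and $A\le w$. So $A\ge\eps^fw/3$ with probability at least $\eps^f/3$. Each such map extends to an embedding of $F$ in at least $A(A-1)\cdots(A-\ell+1)\ge(A/2)^\ell$ ways.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
There is $c_0=c_0(F)>0$ such that, for large $m$, every $m$-edge graph $G$ with $\sigma(G)\ge t$ satisfies $N_F(G)\ge c_0\zeta(c_0\tau)$. In cases \textup{(a)--(c)}, we have $N_F(G)\ge(1-\eta)\zeta((1-\eta)\tau)$ for every fixed $\eta\in(0,1)$ and large $m$.
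\end{lemma}

\begin{proof}
We may assume that $N_F(G)\le\zeta(\tau)$. Then $N_F(G)=o(n^f)$ by Lemma~\ref{lem:zeta}(ii), so the preceding claims apply. Choose $\eps$ small in terms of $F$ for the first assertion, and in terms of $F$ and $\eta$ for the second.

\emph{Case 1: $wn\le\eps\tau$.} By \eqref{eq:conv},
\[
 (1-O(\eps))\tau\le p-\mu+O(\eps)(p+\mu).
\]
In particular, $\mu\le2p$. Resize $J$ to a model $J'$ by Lemma~\ref{lem:Z}(ii). If $p\ge2r\tau$, then some part of $J'$ spans at least $\tau$ edges, and $Z(J')\ge\zeta(\tau)$ by Lemma~\ref{lem:Z}(iii). If $p<2r\tau$, then $p(J')-\mu(J')\ge(1-O(\eps))\tau$. In both situations, \eqref{eq:NZ} gives
\[
 N_F(G)\ge(1-O(\eps))\,\zeta\bigl((1-O(\eps))\tau\bigr).
\]

\emph{Case 2: $wn>\eps\tau$, and $\ell=1$ or $w\ge w_0$.} Here $w\ge1$ and $\lceil\tau\rceil/n^2\le2w/(\eps n)$. Claim~\ref{clm:W} and Lemma~\ref{lem:zeta}(ii) give $\zeta(\tau)=O_\eps(N_F(G))$, which proves the first assertion. If $k>\ell$ or $\tau=o(n)$, they give $N_F(G)>0$ and $\zeta(\tau)=o(N_F(G))$, contrary to our assumption. So this case does not arise under (a)--(c).

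\emph{Case 3: $wn>\eps\tau$, $\ell\ge2$ and $w<w_0$.} Now $\tau<w_0n/\eps$, and neither (b) nor (c) holds. Since $s=\infty$, Lemma~\ref{lem:zeta}(iii) gives $\zeta(c_0\tau)=0$ for small $c_0$. Under (a), it gives $\zeta(\tau)=0$.
\end{proof}

\subsection{A construction for every number of edges}

The vectors $\bm\xi^j$ in the next lemma are needed only for Theorem~\ref{thm:critical}.

\begin{lemma}\label{lem:build}
Suppose that $\tau\to\infty$, and fix $\eta>0$. Let $x\ge0$, and let $J$ be a model with $p(J)=O(\tau)$ and $p(J)-\mu(J)\ge x+\eta\tau$. Let $\bm\xi^1,\dots,\bm\xi^w\in[0,1]^r$, where $0\le w=O(\tau/n)$ and $\sum_i\xi_i^j=(r-1)(1+u_j)$ with $u_j\ge0$. Assume that
\[
 g\Bigl(x+L\sum\nolimits_ju_j\Bigr)+L\sum\nolimits_ju_j^2\ge t.
\]
Then for large $m$ there is an $m$-edge graph $G$ with $\sigma(G)\ge t$ that consists of a partitioned graph $J'$ and $w$ further vertices. Here $Z(J')\le Z(J)$ and $p(J')\le p(J)$, and the $j$th further vertex has $(\xi_i^j+o(1))n/r$ neighbors in the $i$th part.
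\end{lemma}

\begin{proof}
Put $x'=\lceil x+\eta\tau/2\rceil$ and $X=x'+L\sum_ju_j$. Then $X=O(\tau)$. Since $\Gamma$ is $1$-Lipschitz and $\Gamma(\tau)=\tau-t$, we also have $\Gamma(X)=O(\tau)$. Let $n_0=\lfloor\nu/r-\sqrt\tau-n^{2/3}\rfloor$. For the further vertices we reserve
\[
 b:=\sum_{i,j}\lfloor\xi_i^jn_0\rfloor=L\sum_j(1+u_j)+o(\tau)
\]
edges. Put $m'=m-b-x'$, and write $\sqrt{2m'/\pi}=N+\theta$ with $N\in\mathbb Z$ and $0\le\theta<1$. Then $\nu-N-\theta=O(\tau/n)$, and \eqref{eq:square} gives $L(\nu-N-\theta)=X+Lw+o(\tau)$. Hence
\begin{equation}\label{eq:theta}
 L\varphi(\theta)=\Gamma(X)+o(\tau)=O(\tau).
\end{equation}

\emph{The base graph.} We build an $r$-partite graph $B$ with $m'$ edges. It consists of a complete $r$-partite graph $K$ and one more vertex $v_0$, which is placed in a smallest part and has degree $d=m'-e(K)$. We also choose a vector $\bm y$, equal to $1+o(1)$ on $K$, with $Q_B(\bm y)=-\Gamma(X)+o(\tau)$.

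If $\theta\le1-\frac2r$, take $K=T_{N,r}$. Then $d=\pi\theta N+O(1)$ and $0\le d\le\pi N$. Let $\bm y$ equal $1$ on $K$ and $\theta$ at $v_0$. We get
\[
 Q_B(\bm y)=e(K)+d(2\theta-1)-\tfrac\pi2(N+\theta^2)^2=-\pi N\theta(1-\theta)+O(1),
\]
which has the required form by \eqref{eq:theta}.

If $\theta>1-\frac2r$, put $z_0=\frac\pi2(N+1)^2-m'=(1+o(1))L(1-\theta)$. By \eqref{eq:theta}, $z_0=O(\min\{\tau,n\})$. Start from $T_{N+1,r}$ and move vertices one at a time from the first part to the second, until $z=\frac\pi2(N+1)^2-e(K)$ is at least $z_0$. Initially $z=O(1)$, and each move changes $z$ by $O(\sqrt z+1)$. So $d=z-z_0=O(\sqrt{z_0}+1)=o(\tau)$. Let $\bm y$ be optimal for $K$ and zero at $v_0$. Lemma~\ref{lem:multipartite} and \eqref{eq:theta} give $Q_B(\bm y)=\sigma(K)-d=-\Gamma(X)+o(\tau)$.

In both cases, the parts of $K$ have sizes $\nu/r+O(\tau/n+\sqrt n)$. In particular, they are larger than $n_0$.

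\emph{Inserting the model.} Resize $J$ to the part sizes of $K$ by Lemma~\ref{lem:Z}(ii). This lowers $p-\mu$ by at most $o(\tau)$, so we can then delete class-edges until $p-\mu=x'$. Replace $K$ in $B$ by this graph, and call the result $J'$. The vertex $v_0$ lies on no class-edge, so $Z(J')\le Z(J)$. Only $O(\tau)$ pairs have changed, so $Q_{J'}(\bm y)=x'-\Gamma(X)+o(\tau)$.

\emph{The further vertices.} Join the $j$th further vertex to $\lfloor\xi_i^jn_0\rfloor$ vertices in the $i$th part of $K$, and give it weight $1+u_j$. The resulting graph $G$ has $m'+x'+b=m$ edges. The new edges add $L\sum_j(1+u_j)(1+2u_j)+o(\tau)$ to $Q$. The term $\frac\pi2\|\bm y\|^4$ grows by $L\sum_j(1+u_j)^2+o(\tau)$. Therefore
\[
 \sigma(G)\ge g(X)+L\sum_ju_j^2-o(\tau)\ge t+\frac{\eta\tau}r-o(\tau)\ge t.\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:build} with $w=0$ and $x=\tau$ to the model that Lemma~\ref{lem:zeta}(i) provides for $(1+\eta)\tau$. Together with Lemma~\ref{lem:Z}(i), this gives
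\begin{equation}\label{eq:upper}
 S_F(m,q)\le(1+o(1))\,\zeta\bigl((1+\eta)\tau\bigr)\qquad\text{for fixed }\eta>0\text{ and }\tau\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The lower bounds follow from Lemmas~\ref{lem:lower} and~\ref{lem:zeta}(i).

For the upper bounds, let $x=\Theta(\tau)$ be a positive integer. Let $G_0$ attain $h_F(n,x)$ and have exactly $m_0=\frac\pi2n^2+x$ edges. From $\lambda(G_0)\ge2m_0/n$ we get $\sigma(G_0)\ge x$. By \eqref{eq:good-m}, the pair $(m_0,2\pi x)$ has effective surplus between $x$ and $(1+o(1))x$. So it satisfies whichever of (a)--(c) holds for $(m,q)$. Since $n\sim\sqrt{2m_0/\pi}$, we may apply Lemma~\ref{lem:lower} to $G_0$ with the same $n$. It gives $h_F(n,x)\ge c_0\zeta(c_0x)$, and under (a)--(c) it gives $h_F(n,x)\ge(1-\eta)\zeta((1-\eta)x)$.

Take $x=\lceil2\tau/c_0\rceil$ in the first inequality, and $x=\lceil(1+3\eta)\tau\rceil$ with $\eta\le\frac13$ in the second. Comparing with \eqref{eq:upper} and renaming the constants proves both upper bounds.
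\end{proof}

\section{Proof of the explicit bounds}\label{sec:constants}

\subsection{Matchings and stars}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Parts (i) and (ii) follow from Lemma~\ref{lem:lower}, inequality \eqref{eq:upper} and Lemma~\ref{lem:zeta}(iii)--(iv). In part (iii) we have $k\ge2$ and $\ell=1$, so (b) holds. It therefore suffices to show that
\[
 \zeta(x)\ge(\beta_F-o(1))x^kn^{f-2k}\qquad\text{for }x\to\infty,\ x=o(n^2),
\]
with asymptotic equality when $x\le0.4n/r$.

For the upper bound, let $\bm a$ attain $\beta_F$. Add to the $i$th part of $T_{n,r}$ a matching with $\lceil a_ix\rceil$ edges, for each $i$. This model has
\[
 Z=(1+o(1))\sum_jP_j(\bm a)x^jn^{f-2j}=(\beta_F+o(1))x^kn^{f-2k}.
\]

For the lower bound, take a minimizing model $J$ as in Lemma~\ref{lem:zeta}(i), so that $p\ge x$ and $\mu\le p=O(x)$. We may assume that $Z(J)\le\beta_Fx^kn^{f-2k}$. Let $d'(v)$ be the number of class-edges at $v$, and let $A=\{v:d'(v)\ge\eps\sqrt x\}$. Counting stars with $s$ edges gives $\sum_{v\in A}d'(v)^sn^{f-s-1}=O(Z(J))$. Since $2k-s-1\ge1$, it follows that
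\[
 \sum_{v\in A}d'(v)\le(\eps\sqrt x)^{1-s}\sum_{v\in A}d'(v)^s
 =O_\eps\Bigl(x\bigl(\sqrt x/n\bigr)^{2k-s-1}\Bigr)=o(x).
\]
Let $\eps\to0$ slowly, and delete the class-edges meeting $A$. Now $p\ge(1-o(1))x$ and $\max_vd'(v)=o(\sqrt x)$. Let $p_i$ be the number of edges in the $i$th part. Passing to a subsequence, we may assume that $p_i/p\to a_i$ for every $i$.

Consider a coloring $\kappa$ for which $M_\kappa$ is a matching that uses only colors $i$ with $a_i>0$. Map each edge of $M_\kappa$ independently to a uniformly random oriented class-edge in the appropriate part. The images are disjoint with probability $1-o(1)$. Two given ends of different edges land on a missing pair with probability
\[
 O\bigl(\mu\max_vd'(v)^2/x^2\bigr)=o(1).
\]
Hence $\emb_\kappa(J)\ge(1-o(1))\prod_i(2a_ix)^{j_i(\kappa)}$. Summing over $\kappa$ gives
\[
 Z(J)\ge(1-o(1))\sum_jP_j(\bm a)x^jn^{f-2j}.
\]
As $x=o(n^2)$, our upper bound on $Z(J)$ forces $P_j(\bm a)=0$ for all $j<k$. So $P_k(\bm a)\ge\beta_F$, which completes the proof.
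\end{proof}

\subsection{Color-critical graphs}

Let $F$ be color-critical.

\begin{claim}\label{clm:gamma}
We have $\gamma_F(u)/u\to\pi\alpha_F$ as $u\to0^+$, and $\gamma_F(u)=\Omega(u)$ on $[0,\frac1{r-1}]$.
\end{claim}

\begin{proof}
The polynomial $D_F$ is symmetric and has nonnegative coefficients. Each of its monomials is divisible by $\xi_1\cdots\xi_r$, because $\chi(F)>r$. The pairs $(v,\kappa)$ in which $v$ has exactly one neighbor of color $1$ correspond to colorings of $F$ with a single monochromatic edge, of color $1$, and a chosen end of that edge. So the monomials of degree one in $\xi_1$ have total coefficient $P_1(1,0,\dots,0)/r=\alpha_F/r$. Taking $\bm\xi=((r-1)u,1,\dots,1)$ gives $\gamma_F(u)\le\pi\alpha_Fu+O(u^2)$.

Now let $\bm\xi$ attain $\gamma_F(u)$, with smallest entry $\xi_1$. Then $\xi_1\ge(r-1)u$ and $D_F(\bm\xi)=\Omega(\xi_1^f)$. So $\gamma_F(u)$ is bounded away from zero when $u$ is. As $u\to0$, we must have $\xi_1\to0$, and then all other entries tend to $1$. Thus $D_F(\bm\xi)\ge(1-o(1))\alpha_F\xi_1/r\ge(1-o(1))\pi\alpha_Fu$.
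\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Write $\Phi=\Phi_F(m,q)$. A sequence $(u_j)$ is feasible for $\Phi$ exactly when $g(L\sum u_j)+L\sum u_j^2\ge t$. By appending many equal small terms with sum $x/L$ and using Claim~\ref{clm:gamma}, we see that for $x\ge0$,
\begin{equation}\label{eq:append}
 g\Bigl(x+L\sum u_j\Bigr)+L\sum u_j^2\ge t\quad\Longrightarrow\quad\Phi\le\frac{\alpha_Fx}\nu+\sum\gamma_F(u_j).
\end{equation}
In particular, $\Phi\le\alpha_F\tau/\nu$. Since $u_j\le\frac1{r-1}\le\frac2r$, every feasible sequence has $g(2L\sum u_j)\ge t$, and so $\sum u_j\ge\tau/(2L)$. Hence $\Phi=\Theta(\tau/n)$.

\emph{Lower bound.} Let $G$ attain $S_F(m,q)$. We may assume that $N_F(G)\le\Phi n^{f-1}=O(\tau n^{f-2})$, so Section~\ref{sec:conv} applies. Claim~\ref{clm:W} gives $wn=O_\eps(\tau)$. The colorings with one monochromatic edge give $Z(J)\ge\alpha_Fpn^{f-2}$, so $p=O(\tau)$ by \eqref{eq:NZ}.

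As $\mu=o(n^2)$, each $v\in W$ lies in at least $(D_F(\bm\xi^v)-o(1))n^{f-1}$ copies of $F$ that contain no other vertex of $W$. By uniform continuity, $D_F(\bm\xi^v)\ge\gamma_F(u_v)-o(1)$. Therefore
\[
 N_F(G)\ge\alpha_Fpn^{f-2}+\sum_{v\in W}\gamma_F(u_v)n^{f-1}-O(\eps)\tau n^{f-2}.
\]
Since $g$ has slope at least $2/r$, we can move the error terms of Claim~\ref{clm:conv} into the argument of $g$, where $-\mu$ absorbs $O(\eps)\mu$. Thus the hypothesis of \eqref{eq:append} holds for $(u_v)_{v\in W}$ and some $x=p+O(\eps)\tau$. It follows that $N_F(G)\ge(1-O(\eps))\Phi n^{f-1}$.

\emph{Upper bound.} Take a feasible sequence with $\sum\gamma_F(u_j)\le(1+\eps)\Phi$. Then $\sum u_j=O(\tau/n)$. Choose $u^*\in(0,\eps)$ such that $\gamma_F(u)\ge(1-\eps)\pi\alpha_Fu$ for $u\le u^*$. Remove the terms $u_j\le u^*$, let $U$ be their sum, and put $x=(1+r\eps)LU$. The squares of the removed terms sum to at most $\eps U$. So the $w=O_\eps(\tau/n)$ remaining terms satisfy $g(x+L\sum u_j)+L\sum u_j^2\ge t$. For each of them, let $\bm\xi^j$ attain $\gamma_F(u_j)$.

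Obtain a model $J$ from $T_{n,r}$ by adding $\lceil x+\eps\tau\rceil$ class-edges, with $o(n)$ of them at each vertex. Colorings with at least two monochromatic edges contribute $o(\tau n^{f-2})$ to $Z(J)$. Hence
\[
 Z(J)\le\pi\alpha_FUn^{f-1}+O(\eps)\tau n^{f-2}.
\]
Let $G$ be the graph given by Lemma~\ref{lem:build}. At most $(1+o(1))Z(J)$ copies of $F$ avoid the $w$ further vertices. At most $\sum_j(\gamma_F(u_j)+o(1))n^{f-1}$ copies contain exactly one of them, where the sum is over the remaining terms. Finally, $O(w^2n^{f-2})=o(\tau n^{f-2})$ copies contain two or more. In total, $N_F(G)\le(1+O(\eps))\Phi n^{f-1}$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

For every graph with $\chi(F)\ge4$ and every sublinear surplus, we have reduced edge-spectral supersaturation to its classical counterpart, up to constant factors in general and asymptotically in cases (a)--(c).

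The hypothesis $\chi(F)\ge4$ cannot be dropped. The join of an edge and an independent set has $\lambda^2=m-1+\lambda\ge m+\sqrt m-1$. It contains no bowtie, although the bowtie has $k=s=2$. So Theorem~\ref{thm:main} fails for $r=2$.

\paragraph{The constant for large $s$.}
When $k\ge2$ and $2k-1\le s<\infty$, the transference is sharp, but we have determined only the order of the minimum. The proof of Theorem~\ref{thm:explicit}(iii) shows the difficulty. The class-edges may now concentrate on $O(\sqrt\tau)$ vertices, and then $O(\tau)$ missing pairs can destroy a positive fraction of the copies.

\begin{problem}
Determine $h_F(n,x)$ asymptotically for $1\ll x\ll n$ when $k\ge2$ and $2k-1\le s<\infty$.
\end{problem}

\paragraph{Further directions.}
For $\tau\to\infty$, two situations are covered here only up to constant factors: $\ell\ge2$ with $\tau=\Theta(n)$, and $k=\ell\ge2$ with $\tau/n\to\infty$. In both, vertices with many neighbors in every part compete with class-edges, as they do in Remark~\ref{rem:clique}. A formula like that of Theorem~\ref{thm:critical} would have to account for the common neighborhoods of several such vertices.

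\end{document}
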